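\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\F}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\RP}{{\mathbb R}P}
\newcommand{\TD}{\overline{TD}_2(S^1)}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Trinitary algebras and pairs of binary cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\em trinitary algebra} of codimension four in $C^\infty(S^1,\R)$ is the algebra of functions that are constant on each of two disjoint triples of points, or a limit of such algebras. V.A.~Vassiliev found the mod 2 cohomology of the variety of these algebras from a decomposition into 244 cells. We give a short proof of his theorem that needs no cells and no list of degenerations. All the algebras are described by one incidence condition on two binary cubics and a hyperplane of binary quartics, and the cohomology follows from four Mayer--Vietoris sequences.

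We also obtain the multiplication and the Stiefel--Whitney classes of the canonical normal bundle. Here one earlier assertion has to be corrected: the product $w_1\smile w_2$ is not zero.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Triple points, divisors, and trinitary algebras}

A plane curve $S^1\to\R^2$ has a triple point when its coordinate functions are constant on some three points of the circle. The functions that are constant on each of $k$ disjoint triples form a subalgebra of codimension $2k$ in $C^\infty=C^\infty(S^1,\R)$. Motivated by the theory of curves without triple points, Vassiliev \cite{TA} introduced the variety $\overline{TD}_k(S^1)$ of these subalgebras and their limits, which he called {\em trinitary algebras}. The parallel theory for pairs of points is developed in \cite{CD}, \cite{EA}.

A {\em divisor} of degree $n$ is a point $R=a_1+\dots+a_n$ of the symmetric power $S_n=\Sym^n(S^1)$. Let $I_R\subset C^\infty$ be the ideal of functions vanishing on $R$, multiplicities included. The algebra $A_R=\R+I_R$ has codimension $n-1$. We shall see that the points of $\TD$ are exactly the subspaces $\F$ of codimension four such that
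\begin{equation}
\label{between}
A_{D+E}\subset \F\subset A_D\cap A_E
\end{equation}
for some $D,E\in S_3$. Moreover, the pair $\{D,E\}$ is unique unless $\F=A_R$ with $R\in S_5$.

\medskip
\noindent
{\bf Example.} If $D=E=3a$, then the solutions of (\ref{between}) correspond to the lines in $I_{3a}/I_{6a}$ and form a projective plane. If $D$ and $E$ are triples of distinct points with one point $c$ in common, then the only solution is $A_{D+E-c}$. This algebra comes from fifteen different pairs $\{D,E\}$.
\medskip

From this description we deduce the main theorem of \cite{TA}.

\begin{theorem}[{\cite[Theorem 1]{TA}}]
\label{thm1}
The mod 2 Betti numbers of $\TD$ are given by
$$\sum_{i\geq 0}\dim H^i(\TD,\Z_2)\,t^i=1+t+2t^2+2t^3 .$$
\end{theorem}

\begin{definition} \rm
The {\em canonical normal bundle} $\N_2$ has the fiber $C^\infty/\F$ at the point $\F\in\TD$. We write $w_i$ for its Stiefel--Whitney classes.
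\end{definition}

\begin{theorem}
\label{thm2}
The class $w_1$ is a basis of $H^1(\TD,\Z_2)$, and the classes $w_1^2, w_2$ form a basis of $H^2(\TD,\Z_2)$. In dimension three, $w_3=w_1^3=0$ and $w_1w_2\neq0$.
\end{theorem}

These two theorems determine the cohomology ring. Theorem \ref{thm2} agrees with \cite[Theorem 2]{TA} except for the product $w_1w_2$, which is stated there to vanish. The discrepancy is explained at the end of \S~\ref{pro2}.

\begin{corollary}[{\cite[Corollary 3]{TA}}]
The variety $\TD$ has the rational cohomology of $S^3$.
\end{corollary}

\noindent
{\it Proof.} Both $\mbox{Sq}^1w_1=w_1^2$ and $\mbox{Sq}^1w_2=w_1w_2+w_3$ are non-zero. So the cohomology of the Bockstein differential $\mbox{Sq}^1$ vanishes outside dimensions 0 and 3, and hence so does the rational cohomology. By Theorem \ref{thm1} the variety is connected and has Euler characteristic zero. \hfill $\Box$

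\subsection{Earlier work}

The proof of Theorem \ref{thm1} in \cite{TA}, the only previous one that we know, lists the degenerations of two triples, arranges them in 244 cells, and computes the boundary of every cell and the homology of the resulting complex. We use the definitions of \cite{TA} but none of its results. Two of our ingredients do appear there: the subspace of algebras of multiplicity five, and, case by case, the projective spaces of solutions of (\ref{between}). The classes $w_{2k-2}$ for general $k$ are treated in \cite{TA} by a separate short argument, and we do not return to them.

Our tools are classical. Subalgebras of finite codimension are described by residues as in Rosenlicht's theory of singular curves, see \cite[Chapter IV]{Se}. The condition (\ref{inc}) below is Sylvester's apolarity of binary forms, see \cite[Chapter 1]{IK}. The topology of $S_n$ is due to Morton \cite{Mo}. The sections $\cos\theta$ and $\sin\theta$ in \S~\ref{pro2} were used in a similar way for chord diagrams in \cite{CD}.

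The description (\ref{between}) is established in \S~\ref{resol}. Theorems \ref{thm1} and \ref{thm2} are derived from it in \S~\ref{pro1} and \S~\ref{pro2}.

\section{Definitions and the residue pairing}

\subsection{The variety $\TD$}
\label{maindef}

We follow \cite[\S~2]{TA}. Take an algebraic (Nash) arc $\nu:[0,\varepsilon)\to(S^1)^6$ whose six coordinates are distinct for $\tau>0$. Let $\F_\tau$, $\tau>0$, consist of the functions that are constant on the first three and on the last three points of $\nu(\tau)$. The {\em limit} of these algebras is the set of initial values $f_0$ of all $C^6$-continuous families $f_\tau\in C^\infty$, $\tau\in[0,\varepsilon)$, with $f_\tau\in\F_\tau$ for $\tau>0$. The set of all such limits is $\TD$.

Its topology is induced from a Grassmann manifold by the map $\F\mapsto\F\cap\LL$, where $\LL\subset C^\infty$ is any sufficiently large finite-dimensional subspace. We assume that $\LL$ contains the trigonometric polynomials of degree at most six.

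\subsection{Binary forms and residues}

Let $\theta$ be the coordinate on $S^1=\R/2\pi\Z$. Denote by $P_n$ the $(n+1)$-dimensional space of real forms of degree $n$ in $\cos(\theta/2)$ and $\sin(\theta/2)$. Thus $P_{2m}$ is the space of trigonometric polynomials of degree at most $m$. A divisor $R=a_1+\dots+a_n$ defines, up to sign, the form
$$p_R=\prod_{i=1}^n\sin\frac{\theta-a_i}{2}\in P_n .$$
A form vanishes on $R$ if and only if it is divisible by $p_R$. In particular, a non-zero element of $P_n$ has at most $n$ zeros on $S^1$, counted with multiplicities. Comparing dimensions, we get
\begin{equation}
\label{interp}
P_{2m}+I_R=C^\infty\qquad\mbox{if }\deg R\leq 2m+1 .
\end{equation}
For $R\in S_n$, $f\in C^\infty$ and $q\in P_{n-2}$, put
$$\langle f,q\rangle_R=\sum_{a\in S^1}\operatorname{res}_a\frac{fq}{p_R}\,d\theta ,$$
where the residue at $a$ is computed from the Taylor series of $f$ at $a$.

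\begin{lemma}
\label{res}
This formula defines a perfect pairing of $C^\infty/A_R$ with $P_{n-2}$. Its value is jointly continuous in $q$, in $(a_1,\dots,a_n)\in\R^n$, and in $f$ with the $C^{n-1}$ topology. If $R=R'+R''$ and $\deg R'=m\geq2$, then the annihilator of $A_{R'}$ is $p_{R''}P_{m-2}$.
\end{lemma}

\noindent
{\it Proof.} The meromorphic function $q/p_R$ is $2\pi$-periodic, has only real poles, and tends to zero as $\operatorname{Im}\theta\to\pm\infty$. So the sum of its residues over a period is zero, and $\langle A_R,q\rangle_R=0$. If $q\neq0$, then $q/p_R$ has a pole, and hence $q$ pairs non-trivially with some $f$. Both spaces have dimension $n-1$, so the pairing is perfect.

Cut the circle at a point outside $R$. On the resulting open interval $p_R=u\prod(\theta-a_i)$, where $u$ is a smooth non-vanishing function of $\theta$ and the $a_i$. The sum of residues is the divided difference of $fq/u$ at $a_1,\dots,a_n$. By the Hermite--Genocchi formula it equals the integral of $(fq/u)^{(n-1)}(\sum t_ia_i)$ over the standard simplex, which proves continuity. The last statement follows from the identity $\langle f,p_{R''}q\rangle_R=\pm\langle f,q\rangle_{R'}$. \hfill $\Box$

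\section{An incidence model of the variety $\TD$}
\label{resol}

\subsection{The space $X$}

Let $Z=\Sym^2(S_3)$ be the space of unordered pairs $\{D,E\}$ of divisors of degree three.

\begin{definition} \rm
The space $X\subset Z\times\RP^4$ consists of the pairs $x=(\{D,E\},H)$, where $H$ is a hyperplane in $P_4$ and
\begin{equation}
\label{inc}
H\supset p_DP_1+p_EP_1 .
\end{equation}
For such a pair, put $\Phi(x)=\{f\in C^\infty:\langle f,H\rangle_{D+E}=0\}$.
\end{definition}

The space $X$ is compact and semialgebraic. By Lemma \ref{res}, $\Phi$ identifies the fiber of $X$ over $\{D,E\}$ with the set of subspaces $\F$ of codimension four satisfying (\ref{between}). Call $x$ {\em generic} if the six points of $D+E$ are distinct; then $\Phi(x)=A_D\cap A_E$.

Let $G$ be the greatest common part of $D$ and $E$, and let $d=\deg G$. If $d\leq1$, then $p_DP_1\cap p_EP_1=0$, because a common element has at least five zeros. In this case (\ref{inc}) determines $H$. If $d=2$ or $3$, then the right side of (\ref{inc}) is $p_GP_{4-d}$. Accordingly, we put
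$$K_d=\{(G,H): G\in S_d,\ H\supset p_GP_{4-d}\},\qquad d=2,3 .$$
This is a projective bundle over $S_d$ with fiber $\RP^{d-1}$.

\subsection{The image of $\Phi$}

\begin{proposition}
\label{onto}
$\Phi$ is a continuous map of $X$ onto $\TD$.
\end{proposition}

\noindent
{\it Proof.} By Lemma \ref{res}, locally on $X$ the space $\Phi(x)$ is given by four linear equations depending continuously on $x$. By (\ref{interp}) they remain independent on $P_6$. Hence $\Phi(x)\cap\LL$ depends continuously on $x$, and for every $x_0\in X$ the following holds.
\begin{itemize}
\item[(a)] If $x\to x_0$ and functions $f_x\in\Phi(x)$ tend to $f\in C^\infty$ in the $C^6$ topology, then $f\in\Phi(x_0)$.
\item[(b)] Every $f\in\Phi(x_0)$ extends to a continuous family $f_x\in\Phi(x)$, $x\in X$.
\end{itemize}
To get (b), subtract from $f$ the element of least $L^2$ norm in $P_6\cap(f+\Phi(x))$.

Let us show that every point $x\in X$ is a limit of generic ones. If $d\leq1$, perturb $D$ and $E$ and use the compactness of $X$ and the uniqueness of $H$. Let $d\geq2$. Since $K_d\to S_d$ is a fiber bundle, we may move $x$ slightly and assume that $D+E-G$ has no multiple points. Write $G=a_1+\dots+a_d$. The derivatives $f'(a_i)$ are coordinates on the $d$-dimensional space $(A_D\cap A_E)/A_{D+E}$, in which $\Phi(x)$ defines a line. After moving this line slightly, we have
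$$\Phi(x)=\{f\in A_D\cap A_E:\lambda_1f'(a_1)=\dots=\lambda_df'(a_d)\},\qquad\lambda_i\neq0 .$$
Keep $D$, and shift each point $a_i$ of $E$ by $\lambda_i\tau$. For small $\tau>0$ this gives a generic point $x_\tau$, and for $f\in\Phi(x_\tau)$ the number $(f(a_i+\lambda_i\tau)-f(a_i))/\tau$ is independent of $i$. Any accumulation point $x'$ of $x_\tau$ as $\tau\to0$ lies over $\{D,E\}$, and (b) shows that $\Phi(x')\subset\Phi(x)$. Thus $x'=x$, as required.

An arc $\nu$ as in \S~\ref{maindef} defines for $\tau>0$ a semialgebraic curve of generic points of $X$. Since $X$ is compact, this curve has an endpoint $x_0$ \cite[Proposition 2.5.3]{BCR}. By (a) and (b), the limit algebra of $\nu$ is $\Phi(x_0)$. Conversely, consider in $(S^1)^6\times X$ the semialgebraic set of ordered configurations paired with their generic points. We have shown that its closure projects onto $X$. Every point in the closure of a semialgebraic set is the endpoint of a Nash arc in that set \cite[Proposition 8.1.13]{BCR}, so every $x_0\in X$ arises from some $\nu$. \hfill $\Box$
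\medskip

Any two algebras $\Phi(x)$, $\Phi(x')$ contain a common ideal $I_R$ with $\deg R=12$. By (\ref{interp}), they coincide if their intersections with $\LL$ do. Thus $\TD$ is a compact Hausdorff space.

\subsection{The fibers of $\Phi$}

Let $X_0\subset X$ be the set of points for which all forms in $H$ have a common zero $c\in S^1$, that is, $H=p_cP_3$. For this hyperplane, (\ref{inc}) means that $D=c+D'$ and $E=c+E'$ with $D',E'\in S_2$. Using Lemma \ref{res}, we get
\begin{equation}
\label{X0}
X_0\cong S^1\times\Sym^2(S_2),\qquad \Phi(c,\{D',E'\})=A_{c+D'+E'} .
\end{equation}
Put $B=\Phi(X_0)=\{A_R:R\in S_5\}$.

\begin{proposition}
\label{fibers}
The map $R\mapsto A_R$ is a homeomorphism $S_5\to B$, and $\Phi$ maps $X\setminus X_0$ bijectively onto $\TD\setminus B$.
\end{proposition}

\noindent
{\it Proof.} An ideal $I_R$ lies in $\Phi(x)$ if and only if $R$ contains the pole divisors of all the functions $q/p_{D+E}$, $q\in H$. The smallest such $R$ is $D+E-c$ if $x\in X_0$, and $D+E$ otherwise. So $S_5\to B$ is a bijection. It is continuous because $X_0\to S_5$ is a quotient map, and hence it is a homeomorphism. We also see that for $x\notin X_0$ the algebra $\Phi(x)$ is not in $B$, and that it determines $D+E$ and therefore $H$.

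It remains to recover $\{D,E\}$ in this case. Consider the bilinear form $P_1\times P_3\to P_4/H\cong\R$ given by multiplication. Every element of $P_1$ is a multiple of some $p_c$, and $H\neq p_cP_3$, so this form has rank two. Its kernel in $P_3$ is thus a plane, which contains $p_D$ and $p_E$. Let $u,v$ be a basis of this plane. The ratio $u/v$ is not constant, so $u^2,uv,v^2$ are linearly independent. Hence $p_{D+E}$ has a unique expression as a quadratic form in $u$ and $v$. Up to scalars, $p_D$ and $p_E$ are its two linear factors. \hfill $\Box$

\section{Proof of Theorem \ref{thm1}}
\label{pro1}

All cohomology below has coefficients in $\Z_2$, and $\beta(Y)=\sum\dim H^i(Y)\,t^i$.

\subsection{Gluings}

By a {\em gluing} we mean a map $(U,U_0)\to(V,V_0)$ of a compact semialgebraic pair to a compact Hausdorff pair that takes $U\setminus U_0$ bijectively onto $V\setminus V_0$. Then $V$ is obtained by attaching $U$ to $V_0$ along $U_0$. Since $(U,U_0)$ is triangulable, there is a Mayer--Vietoris sequence
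$$\dots\to H^i(V)\to H^i(U)\oplus H^i(V_0)\stackrel{\rho}{\to}H^i(U_0)\to H^{i+1}(V)\to\dots$$
If $C$ denotes the Poincar\'e polynomial of the cokernel of $\rho$, it gives
\begin{equation}
\label{MV}
\beta(V)=\beta(U)+\beta(V_0)-\beta(U_0)+(1+t)\,C .
\end{equation}

\subsection{Symmetric powers and the spaces $K_d$}

Adding the points of a divisor in the group $S^1$ gives a map $S_n\to S^1$. By \cite{Mo} it is a fiber bundle whose fiber is a simplex, so it is a homotopy equivalence. The functor $\Sym^2$ preserves homotopy equivalences. Hence the sum of all $2n$ points, $\Sym^2(S_n)\to S_2\to S^1$, is a homotopy equivalence too.

For a continuous family of divisors $R$, let $[R]$ be the class on the parameter space induced by the sum map from the generator of $H^1(S^1)$. Then
$$[R+R']=[R]+[R'],\qquad [R]^2=0,\qquad w_1(\R p_R)=[R] .$$
The last equality holds because $p_R$ changes sign when one $a_i$ increases by $2\pi$. On any space where the corresponding objects are defined, we write
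$$g=[G],\qquad s=[D+E],\qquad h=w_1(P_4/H).$$

By the Leray--Hirsch theorem, the classes $g^ih^j$ with $i\leq1$, $j<d$ form a basis of $H^*(K_d)$. On $K_2$, the plane bundle $P_4/p_GP_2$ has total Stiefel--Whitney class $(1+g)^{-3}=1+g$. It has the quotient line bundle $P_4/H$, so this class also equals $(1+h)(1+g+h)$. Therefore
\begin{equation}
\label{K2}
h^2=gh\neq0,\qquad h^3=g^2h=0\qquad\mbox{in }H^*(K_2).
\end{equation}

\subsection{Cohomology of $X$}

\begin{proposition}
\label{HX}
$H^*(X)=\Z_2[s,h]/(s^2,h^3)$.
\end{proposition}

\noindent
{\it Proof.} Let $Z'\subset Z$ and $X'\subset X$ be the closed subsets where $d\geq2$. Their parts where $D=E$ are $S_3$ and $K_3$. Regard $S^1$ as the set of divisors $2a$ in $S_2$. The rule $(G,a+b)\mapsto\{G+a,G+b\}$ defines two gluings,
$$(S_2\times S_2,\,S_2\times S^1)\to(Z',S_3),\qquad \mu:(K_2\times S_2,\,K_2\times S^1)\to(X',K_3),$$
the second of which keeps $H$ unchanged. In both of them $\beta(U)=\beta(U_0)$. Put $e=[a+b]$ on $U$ and $\alpha=[a]$ on $U_0$. The class $e$ restricts to $2\alpha=0$, and the generator of $H^1(S_3)$ pulls back to $g+\alpha$.

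In the first gluing, $H^*(U_0)$ has the basis $1,g,\alpha,\alpha g$, and the image of $\rho$ is spanned by $1,g,g+\alpha$. So $C=t^2$.

In the second gluing, $H^*(U_0)=H^*(K_2)\oplus\alpha H^*(K_2)$, and the image of $H^*(U)$ is the first summand. The image of $H^*(K_3)$ is spanned by $h^j$ and $(g+\alpha)h^j$, $j\leq2$. Modulo the first summand these give $\alpha$, $\alpha h$ and $\alpha h^2=\alpha gh$. The cokernel again has the basis $\alpha g$, and $C=t^2$. Subtracting the two formulas (\ref{MV}), we obtain
$$\beta(X')-\beta(Z')=\beta(K_3)-\beta(S_3).$$

The projection $(X,X')\to(Z,Z')$ is a third gluing, since $H$ is unique for $d\leq1$. The group $H^*(Z)$ has the basis $1,s$. It maps injectively to $H^*(X)$, because $\mu^*s=2g+e=e\neq0$. So the connecting maps vanish and $C=0$. As $\beta(Z)=\beta(S_3)$, formula (\ref{MV}) yields
$$\beta(X)=\beta(Z)+\beta(X')-\beta(Z')=\beta(K_3)=(1+t)(1+t+t^2).$$

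By (\ref{K2}), the six classes $\mu^*(s^ih^j)=e^ih^j$, $i\leq1$, $j\leq2$, are linearly independent in $H^*(K_2\times S_2)$. Hence the $s^ih^j$ form a basis of $H^*(X)$, and $\mu^*$ is injective on $H^*(X)$. The relation $h^3=0$ now follows from (\ref{K2}). \hfill $\Box$

\subsection{End of the proof of Theorem \ref{thm1}}

By Propositions \ref{onto} and \ref{fibers}, the map $\Phi:(X,X_0)\to(\TD,B)$ is a gluing, and $B$ is homotopy equivalent to a circle. By (\ref{X0}), $X_0$ is homotopy equivalent to a torus, and $H^1(X_0)$ has the basis $\gamma=[c]$ and $[D'+E']=s$.

The constant function $1\in P_4$ lies in no hyperplane $p_cP_3$, so $h$ vanishes on $X_0$. By Proposition \ref{HX}, the image of $H^*(X)$ in $H^*(X_0)$ is therefore spanned by $1$ and $s$. The image of $H^*(B)$ is spanned by $1$ and $[c+D'+E']=\gamma+s$. Thus the cokernel of $\rho$ has the basis $\gamma s$, and (\ref{MV}) gives
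\begin{align*}
\beta(\TD)&=(1+t)(1+t+t^2)+(1+t)-(1+t)^2+(1+t)t^2\\
&=1+t+2t^2+2t^3 .
\end{align*}
Theorem \ref{thm1} is proved. \hfill $\Box$

\section{Proof of Theorem \ref{thm2}}
\label{pro2}

Let $L$ be the line bundle on $X$ spanned by $1/p_{D+E}$, so that $w_1(L)=s$. By Lemma \ref{res}, the bundle $\Phi^*\N_2$ is dual to $H\otimes L$. The latter is the kernel of the surjection $P_4\otimes L\to(P_4/H)\otimes L$, and the Whitney formula gives
$$w(\Phi^*\N_2)\,(1+h+s)=(1+s)^5=1+s .$$
Consequently,
\begin{equation}
\label{sw}
\Phi^*w_1=h,\qquad\Phi^*w_2=h^2+sh,\qquad\Phi^*(w_1w_2)=sh^2 .
\end{equation}
By Proposition \ref{HX}, the classes $w_1,w_1^2,w_2,w_1w_2$ are linearly independent. By Theorem \ref{thm1}, the first three of them span $H^1$ and $H^2$.

A non-zero element of $P_2$ has at most two zeros, so no non-trivial combination of $\cos\theta$ and $\sin\theta$ belongs to an algebra $A_D$ with $D\in S_3$. By (\ref{between}), these two functions define everywhere independent sections of the four-dimensional bundle $\N_2$. Hence $w_3=0$.

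Finally, by (\ref{between}) and (\ref{interp}), the trivial six-dimensional bundle $P_6/\R$ maps onto $\N_2$. The kernel is two-dimensional, so the term of degree three in $w(\N_2)^{-1}$ vanishes. This term is $w_1^3+w_3$, and hence $w_1^3=0$. \hfill $\Box$

\medskip
\noindent
{\bf Remark.} In \cite[\S~6]{TA}, the class $w_1w_2$ is claimed to vanish on the closure of the three-parameter family of algebras
$$f'(0)=0,\qquad f(a)=f(0),\qquad f(b)=f(0),\qquad \xi f''(0)+\eta f'(a)=0,$$
where $a,b\in S^1$ and $(\xi:\eta)\in\RP^1$. Write $\bullet$ for the point $0\in S^1$. This cycle is the image under $\Phi\circ\mu$ of the submanifold $Q\subset K_2\times S_2$ on which $G=\bullet+a$ and the second divisor is $\bullet+b$. The manifold $Q$ is the product of a Klein bottle and a circle. By (\ref{K2}) and (\ref{sw}), $w_1w_2$ pulls back to its top class $egh$, so the value in question is $1$.

The argument in \cite{TA} splits $\N_2$ over this cycle into four line bundles, one for each equation. But the second and third equations coincide when $a=b$, and the splitting does not extend to these points.

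The other computations of \cite{TA} confirm the value $1$. The first Stiefel--Whitney class of the manifold $Q$ is dual to the torus $a=\bullet$, which is the cycle denoted there by $\bar S_2$. In the notation of \cite{TA}, this cycle is homologous to $\bar\Omega+(\bar X^++\bar X^-)$, and $w_2$ is shown there to take the values $1$ and $0$ on the two summands. By Wu's formula, the class $\mbox{Sq}^1w_2=w_1w_2+w_3$ is then non-zero on $Q$.

\end{document}
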